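\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\em Proof}.\quad}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}:}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\def\N{{\mathbb N}}
\def\R{{\cal R}}
\def\PF{{\cal P}}
\def\UMX{{\cal UM}_X}
\def\BPX{{\cal BP}_X}
\def\one{{\bf 1}}

\begin{document}

\title{From B-parking functions to the parking functions of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G-parking functions of a multigraph are defined by firing rules whose
thresholds are linear in the edge multiplicities, and they are enumerated by
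the Tutte polynomial. We call any set of rules with these two properties a
parking system, and we classify the parking systems of every matroid $N$.
They correspond to the linked matching fields of $N$, which are defined by one
local condition. The parking functions of any such system form a pure order
ideal, so Stanley's $h$-vector conjecture holds for the dual of $N$ whenever a
system exists. We then show that if $N$ is binary, every parking system gives
the B-parking functions of a bipartite graph whose uniquely restricted
matchings are the bases of $N$. Hence a binary matroid has a parking system if
and only if its dual has a cycle system. In particular, a $4$-connected simple
graph with an edge in no triangle has a parking system for its bond matroid if
and only if it is planar.
\end{abstract}

\noindent{\bf MSC}: 05A19, 05B35, 05C31 and 05E40

\noindent{\bf Keywords}: parking function, matroid, matching field,
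uniquely restricted matching, pure O-sequence

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss \cite{kon} on
hashing. Postnikov and Shapiro \cite{pos} defined them for every connected
multigraph $G$ with a root $x_0$. A function $f$ from the other vertices to the
non-negative integers is a {\it G-parking function} if each non-empty set $S$
of non-root vertices contains a vertex $x$ with more than $f(x)$ edges leaving
$S$. Merino \cite{mer1,mer2} proved, in the language of chip-firing, that the
sums of these functions are enumerated by the Tutte polynomial $T_G(1,y)$. He
deduced the cographic case of Stanley's conjecture \cite{sta1}, which asserts
that the $h$-vector of every matroid is the degree sequence of a pure order
ideal. Here an {\it order ideal} is a finite set of non-negative integer
vectors which is closed under decreasing entries, and it is {\it pure} if all
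its maximal members have the same sum.

Since then, one of the main approaches to Stanley's conjecture has been to
look for parking functions beyond graphs. Oh \cite{oh1} settled the duals of
transversal matroids. Dong \cite{dong} defined the B-parking functions of a
bipartite graph and matched them bijectively with its uniquely restricted
matchings. Corry, Dochtermann, McClain, Perkinson and Yi \cite{cor} proved
Stanley's conjecture for matroids with a cycle system by means of coparking
functions, and such matroids were shown to be regular in \cite{doc}. Each of
these works starts from a particular construction. In this paper we ask which
constructions of this kind exist at all.

The following notation is used throughout.
\begin{enumerate}
\item $N$ is a matroid of rank $n\ge1$ on a finite set $Y$, and $X$ is a set of
$n$ elements called {\it sites}. Our matroid terminology follows \cite{oxl}.
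\item $\N_0$ is the set of non-negative integers. Vectors are compared entry by
entry, $|f|$ is the sum of the entries of $f$, and $\one_S$ is the indicator
vector of a set $S$. We write $\one_y$ for $\one_{\{y\}}$.
\item For $u\in\N_0^Y$, the matroid $N(u)$ is obtained from $N$ by replacing
each $y$ by $u(y)$ parallel copies. We put
$$
h(u;t)=t^{|u|-n}\,T_{N(u)}(1,1/t)
$$
if $N(u)$ has rank $n$, and $h(u;t)=0$ otherwise. In the first case the
coefficients of $h(u;t)$ form the $h$-vector of the dual of $N(u)$.
\end{enumerate}

A {\it rule} is an $X\times Y$ matrix $R$ with entries in $\N_0$. Subsets of
$X\times Y$ are regarded as rules with entries $0$ and $1$. For any set $\R$ of
rules and any $u\in\N_0^Y$, let
$$
\PF_\R(u)=\{f\in\N_0^X:\ f\not\ge Ru\mbox{ for all }R\in\R\}.
$$
One may think of $Ru$ as the chips needed to fire $R$. We call $\R$ a
{\it parking system} for $N$ if
\begin{equation}\label{eq-def}
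\sum_{f\in\PF_\R(u)}t^{|f|}=h(u;t)\qquad\mbox{for all }u\in\N_0^Y.
\end{equation}
Two systems are {\it equivalent} if they give the same set $\PF_\R(u)$ for
every $u$. Nothing is assumed about the number or the shape of the rules, and
purity is not assumed.

G-parking functions have one rule for each set $S$, consisting of the pairs
$(x,y)$ in which $y$ is an edge joining $x\in S$ to a vertex outside $S$.
Merino's theorem says that these rules form a parking system for the cycle
matroid of $G$. B-parking functions and coparking functions are also defined by
rules. Our two main results are as follows.
\begin{itemize}
\item Up to equivalence, the parking systems of $N$ are in bijection with the
linked matching fields of $N$, and all of them give pure order ideals
(Theorem~\ref{main}).
\item If $N$ is binary, every parking system of $N$ gives the B-parking
functions of a bipartite graph (Theorem~\ref{binary}).
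\end{itemize}

In Section~\ref{s2}, we define linked matching fields. In Section~\ref{s3}, we
extract such a field from an arbitrary parking system. In Section~\ref{s4}, we
prove the converse by deforming the ideal of bases of $N$. The theorems of
Merino, of Oh and of Corry et al.\ on Stanley's conjecture are special cases of
this converse. Section~\ref{s5} treats binary matroids, and shows that for them
the sufficient condition of \cite{cor} is also necessary. Section~\ref{s6}
gives the consequences for graphs.

For uniform matroids, matching fields and their linkage trees are due to
Sturmfels and Zelevinsky \cite{stu}, and our rules $R_F$ are the Chow covectors
studied by Loho and Smith \cite{loh}. The idea of passing between a matroid
ideal and a parking function ideal by two specializations of a larger ideal was
used for graphs by Mohammadi and Shokrieh \cite{moh}. A criterion in terms of
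trees of linear syzygies appears, for powers of the maximal ideal, in
\cite{alm}.

We do not decide Stanley's conjecture. Our results determine exactly which
matroids can be reached by a fixed set of linear rules, and show that not all
graphic matroids can. They do not exclude constructions which depend on the
multiplicities in other ways, such as the fibre systems of \cite{oh2}.

\section{Linked matching fields}\label{s2}

\subsection{The polynomial $h(u;t)$}

The polynomial $T_N(1,y)$ is the sum of $(y-1)^{|S|-n}$ over all spanning sets
$S$. Apply this to $N(u)$, and group the spanning sets according to the
elements of $Y$ of which they contain a copy. We get
\begin{equation}\label{eq-h}
(1-t)^nh(u;t)=\sum_{S\subseteq Y\ {\rm spanning}}\
\prod_{y\in S}\bigl(1-t^{u(y)}\bigr)\prod_{y\notin S}t^{u(y)}
\end{equation}
for all $u\in\N_0^Y$.

A spanning set $U$ with $n+1$ elements is called a {\it near-basis}. It
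contains exactly one circuit $C(U)$, and the bases in $U$ are the sets $U-p$
with $p\in C(U)$. The following three cases of (\ref{eq-h}) will be needed.

\begin{lem}\label{lem-h}
\begin{enumerate}
\item If the support of $u$ is a basis $B$, then
$h(u;t)=\prod_{y\in B}(1+t+\cdots+t^{u(y)-1})$.
\item If $U$ is a near-basis, then $h(\one_U;t)=1+(|C(U)|-1)t$.
\item If $F$ is a hyperplane, $D=Y-F$ and $u=\one_D+W\one_F$ for a positive
integer $W$, then $h(u;t)\equiv(1-t^{|D|})/(1-t)^n\pmod{t^W}$.
\end{enumerate}
\end{lem}

\proof Parts (i) and (ii) are immediate. In (iii), only the sets $S\supseteq F$
contribute modulo $t^W$, and such a set spans unless $S=F$.
\proofend

\subsection{The trees $T_U$ and the rules $R_F$}

A {\it matching field} $\Lambda$ of $N$ chooses, for each basis $B$, a perfect
matching $M_B\subseteq X\times B$ between $X$ and $B$. If $(x,y)\in M_B$, then
$x$ and $y$ are {\it partners} in $B$. Two of these matchings are
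{\it adjacent} if they have $n-1$ pairs in common. We say that $\Lambda$ is
{\it linked} if, for every near-basis $U$, the matchings $M_{U-p}$ with
$p\in C(U)$ form a connected graph under adjacency.

If $Y'$ is a spanning set, then a linked field of $N$ restricts to a linked
field of $N|Y'$.

\begin{lem}\label{lem-tree}
$\Lambda$ is linked if and only if for each near-basis $U$ there is a tree
$T_U$ with vertex set $C(U)$, whose edges are named by distinct sites, such
that for every $p\in C(U)$:
\begin{enumerate}
\item the partner in $U-p$ of $y\in C(U)-p$ is the name of the first edge of
the path from $y$ to $p$;
\item the partner in $U-p$ of $y\in U-C(U)$ does not depend on $p$.
\end{enumerate}
\end{lem}

\proof If $T_U$ exists, then $M_{U-p}$ and $M_{U-p'}$ are adjacent for each of
its edges $pp'$. So $\Lambda$ is linked.

Conversely, let $\Lambda$ be linked. If $M_{U-p}$ and $M_{U-p'}$ are adjacent,
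the second is obtained from the first by replacing a pair $(x,p')$ by $(x,p)$.
In this case join $p$ and $p'$ by an edge named $x$, and let $T_U$ be a spanning
tree of the resulting graph. When the omitted element moves along $T_U$, an
element $y$ keeps its partner until $y$ itself is omitted. This gives (i) and
(ii). By (i), the names of the edges are partners of distinct elements of
$U-p$, and so they are distinct.
\proofend

\begin{lem}\label{lem-label}
Let $\Lambda$ be linked, let $F$ be a hyperplane and let $y\notin F$. Then $y$
has the same partner $\lambda(F,y)$ in all bases $A+y$, where $A$ is a basis of
$F$.
\end{lem}

\proof Any two bases of $F$ are joined by single exchanges. If $A$ and $A'$
differ by one exchange, then $A\cup A'\cup\{y\}$ is a near-basis whose circuit
lies in $F$. Now apply Lemma~\ref{lem-tree}(ii).
\proofend

For a linked field $\Lambda$, define
$$
R_F=\{(\lambda(F,y),y):y\in Y-F\},\qquad
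\R(\Lambda)=\{R_F:F\mbox{ is a hyperplane of }N\}.
$$

For example, let $N$ be the uniform matroid of rank $2$ on
$\{y_1,\dots,y_m\}$, and for $i<j$ match $y_i$ with $x_1$ and $y_j$ with $x_2$.
This field is linked. The rule of the hyperplane $\{y_j\}$ has
$R_Fu=(\sum_{i<j}u(y_i),\sum_{i>j}u(y_i))$. When $m=4$ and $u=\one_Y$, these
vectors are $(0,3),(1,2),(2,1),(3,0)$, and the parking functions have
enumerator $1+2t+3t^2$.

More generally, let $N$ be transversal, presented by a bipartite graph on
$X\cup Y$. Give the edges distinct powers of $2$ as costs, and let $M_B$ be the
cheapest perfect matching between $X$ and $B$. Then $M_{U-p'}$ is obtained from
$M_{U-p}$ by switching along the cheapest alternating path from $p$ to $p'$. No
alternating cycle has negative cost, so initial segments of cheapest paths are
cheapest. Switching two edges at a time therefore passes through members of
the field, and the field is linked.

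\section{From parking systems to matching fields}\label{s3}

In this section, $\R$ is a parking system for $N$, and $\PF(u)=\PF_\R(u)$.

\begin{lem}\label{lem-box}
For each basis $B$ there is a unique perfect matching $M_B\subseteq X\times B$
such that
\begin{equation}\label{eq-box}
\PF(u)=\{f:\ f(x)<u(y)\mbox{ for all }(x,y)\in M_B\}
\end{equation}
for every $u$ with support $B$.
\end{lem}

\proof By Lemma~\ref{lem-h}(i), $\PF(\one_B)=\{0\}$. So for each site $x$ there
is a rule $R$ with $R\one_B=\one_x$. In the columns indexed by $B$, this rule
has a single non-zero entry, which is a $1$ in some position $(x,y_x)$. Thus
$f(x)<u(y_x)$ whenever $u$ has support $B$ and $f\in\PF(u)$.

If some $y\in B$ is not of the form $y_x$, then
$\PF(\one_B+\one_y)\subseteq\{0\}$, although its enumerator is $1+t$. Hence the
pairs $(x,y_x)$ form a perfect matching. We have proved one inclusion in
(\ref{eq-box}), and both sides have $\prod_{y\in B}u(y)$ members. Uniqueness is
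clear.
\proofend

\begin{pro}\label{pro-linked}
The matchings $M_B$ of Lemma~\ref{lem-box} form a linked field $\Lambda$.
\end{pro}

\proof Let $U$ be a near-basis, $C=C(U)$ and $c=|C|$. We may assume that
$c\ge2$. Let $L=\{x:\one_x\in\PF(\one_U)\}$. By Lemma~\ref{lem-h}(ii),
$|L|=c-1$, and $\PF(\one_U)$ has no member of sum $2$.

Let $x\notin L$. Some rule has $R\one_U=\one_x$, so its only non-zero entry in
the columns of $U$ is in a position $(x,y)$. If $y\in C$, then $R\one_{U-y}=0$
and $\PF(\one_{U-y})$ is empty, which is false. So $y\in U-C$, and the proof of
Lemma~\ref{lem-box} shows that $y$ is the partner of $x$ in every basis $U-p$.
As $|X-L|=|U-C|$, it follows that $M_{U-p}$ matches $L$ with $C-p$.

Let $x\in L$. Since $\one_x$ belongs to $\PF(\one_U)$ and $2\one_x$ does not,
some rule has $R\one_U=2\one_x$. Let $E_x=\{y\in U:R(x,y)>0\}$, so that
$|E_x|\le2$. Fix $p\in C$, let $y$ be the partner of $x$ in $U-p$, and put
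$u=\one_{U-p}+2\one_y$. By (\ref{eq-box}), $2\one_x\in\PF(u)$. If $y\notin E_x$,
then $Ru\le2\one_x$, a contradiction. Hence $y\in E_x\cap(C-p)$. As this holds
for every $p\in C$, the set $E_x$ consists of two elements of $C$.

Regard the sets $E_x$, $x\in L$, as the edges of a multigraph $T$ on $C$. For
every $p$, the matching $M_{U-p}$ is a bijection from the edges to the vertices
other than $p$ which sends each edge to one of its ends. So the component of
$p$ has one edge fewer than it has vertices. Thus all components are trees, and
$T$ is a tree because it has $c-1$ edges. In a tree, the only such bijection
sends each edge to its end farther from $p$. The result follows from
Lemma~\ref{lem-tree}.
\proofend

\begin{pro}\label{pro-contain}
$\R(\Lambda)\subseteq\R$.
\end{pro}

\proof Let $F$ be a hyperplane, $D=Y-F$ and $W>|D|$. Put $u=\one_D+W\one_F$. By
Lemma~\ref{lem-h}(iii), some vector of sum $|D|$ is not in $\PF(u)$. So some
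$R\in\R$ has $|Ru|\le|D|$. Its columns in $F$ are zero, and the sum of all its
entries is at most $|D|$.

Let $y\in D$, let $A$ be a basis of $F$, and put $u'=\one_y+W\one_A$. The vector
$Ru'$ is the column of $R$ indexed by $y$, and it is not in $\PF(u')$. Its
entries are less than $W$, so (\ref{eq-box}) shows that its entry at
$\lambda(F,y)$ is positive. This holds for all $y\in D$, and hence $R=R_F$.
\proofend

\section{From matching fields to parking systems}\label{s4}

\subsection{A deformation of the ideal of bases}

Let $\Lambda$ be a linked field. Consider the polynomial rings
$$
Q={\mathbb Q}[z_{xy}:x\in X,\,y\in Y],\qquad Q_0={\mathbb Q}[z_y:y\in Y],\qquad
Q_1={\mathbb Q}[t_x:x\in X]
$$
and the surjections $\pi_0:Q\to Q_0$ and $\pi_1:Q\to Q_1$ given by
$\pi_0(z_{xy})=z_y$ and $\pi_1(z_{xy})=t_x$. Their kernels are generated by
linear forms. For a subset $S$ of $Y$ or of $X\times Y$, let $z^S$ be the
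product of the corresponding variables. With $B$ running over all bases, put
$$
I_0=(z^B),\qquad J_0=\bigcap_B(z_y:y\in B),\qquad
I=(z^{M_B}),\qquad J=\bigcap_B(z_{xy}:(x,y)\in M_B).
$$
The ideal $J_0$ is the Stanley--Reisner ideal of the independence complex of
$N^*$. It is minimally generated by the monomials $z^D$, where $D$ is a
cocircuit of $N$. We use the following known results.
\begin{itemize}
\item[(F1)] The ring $Q_0/J_0$ is Cohen--Macaulay, and the last module of its
minimal free resolution is generated in one degree
(Stanley \cite{sta1}, \cite[Section III.3]{sta2}).
\item[(F2)] A squarefree monomial ideal has a linear resolution if and only if
the quotient by its Alexander dual is Cohen--Macaulay (Eagon and Reiner
\cite{eag}). The Alexander duals of $I_0$ and $I$ are $J_0$ and $J$.
\item[(F3)] A sequence of independent linear forms is regular on a graded
quotient of $Q$ if its first Koszul homology vanishes. On a Cohen--Macaulay
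quotient, it is regular if it lowers the dimension by its length. Reduction
modulo a regular sequence of linear forms preserves the graded Betti numbers
\cite[Sections 1.1, 1.6 and 2.1]{bru}.
\end{itemize}

\begin{lem}\label{lem-cm}
The ring $Q/J$ is Cohen--Macaulay.
\end{lem}

\proof Let $\epsilon_B$ denote the free generator corresponding to a basis $B$.
The relations among the monomials $z^B$ are generated by the relations between
pairs of them. Two bases $B$ and $B'$ are joined by single exchanges inside
$B\cup B'$. So it is enough to take the relations
$$
z_p\epsilon_{U-p}-z_{p'}\epsilon_{U-p'},
$$
where $U$ is a near-basis and $p,p'\in C(U)$. Summing along a path, we may
further assume that $pp'$ is an edge of $T_U$. If its name is $x$, then
$$
z_{xp}\epsilon_{U-p}-z_{xp'}\epsilon_{U-p'}
$$
is a relation among the monomials $z^{M_B}$, and $\pi_0$ maps it to the given
relation.

Thus every relation among the generators of $I_0$ lifts to $I$. This means that
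$I\otimes_QQ_0\to Q_0$ is injective, that is, ${\rm Tor}_1^Q(Q/I,Q_0)=0$. This
group is the first Koszul homology of $Q/I$ with respect to a basis of the
linear forms in $\ker\pi_0$. By (F3), $I$ and $I_0$ have the same graded Betti
numbers. By (F1) and (F2), $I_0$ has a linear resolution. Hence so does $I$,
and (F2) gives the result.
\proofend

\begin{pro}\label{pro-ideal}
The ideal $J$ is generated by the monomials $z^{R_F}$. The set
$\PF_{\R(\Lambda)}(\one_Y)$ is a pure order ideal with enumerator
$h(\one_Y;t)$.
\end{pro}

\proof The ideal $J$ has height $n$. The radical of $\pi_0(J)$ is $J_0$, and the
radical of $\pi_1(J)$ is $(t_x:x\in X)$. Both have height $n$. By
Lemma~\ref{lem-cm} and (F3), the ideals $J$, $\pi_0(J)$ and $\pi_1(J)$ have the
same graded Betti numbers, and their quotient rings are Cohen--Macaulay.

In particular $Q_0/\pi_0(J)$ has the same multiplicity as $Q/J$, namely the
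number of bases. This is also the number of its minimal primes, and it has no
embedded primes. So it is reduced, and $\pi_0(J)=J_0$.

It follows that $\pi_0$ maps the minimal monomial generators of $J$ bijectively
to those of $J_0$. Consider the generator which is mapped to $z^D$, where
$D=Y-F$. It contains exactly one variable $z_{xy}$ for each $y\in D$. If $A$ is
a basis of $F$, then it must contain a variable indexed by a pair of $M_{A+y}$.
So $x=\lambda(F,y)$, and the generator is $z^{R_F}$.

Therefore $\PF_{\R(\Lambda)}(\one_Y)$ is the set of exponents of the monomials
outside $\pi_1(J)$. By the equality of Betti numbers, $(1-t)^n$ times its
enumerator equals $(1-t)^{|Y|}$ times the Hilbert series of $Q_0/J_0$. The
latter product is the sum of $(1-t)^{|S|}t^{|Y-S|}$ over the spanning sets $S$
of $N$. By (\ref{eq-h}), the enumerator is $h(\one_Y;t)$.

Finally, by (F1), the last module in the resolution of the Artinian ring
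$Q_1/\pi_1(J)$ is generated in one degree. So the socle of this ring lies in one
degree. The socle is spanned by the maximal monomials outside $\pi_1(J)$, which
proves purity.
\proofend

For a site $x$, let $D_x$ be the set of all elements which are partners of $x$
in at least one basis.

\begin{cor}\label{cor-cocircuit}
Every $R_F$ meets every $M_B$, and every $D_x$ is a cocircuit of $N$.
\end{cor}

\proof The first statement says that $z^{R_F}\in J$. Since $\pi_1(J)$ contains
a power of $t_x$, some hyperplane has $R_F=\{x\}\times(Y-F)$. Then
$Y-F\subseteq D_x$ by definition, and $D_x\subseteq Y-F$ by the first
statement.
\proofend

\subsection{The classification}

\begin{theo}\label{main}
For every matroid $N$, the mapping $\Lambda\mapsto\R(\Lambda)$ is a bijection
from the linked matching fields of $N$ to the equivalence classes of parking
systems for $N$. For every parking system $\R$, each non-empty set $\PF_\R(u)$
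is a pure order ideal.
\end{theo}

\proof Let $\Lambda$ be linked and let $u\in\N_0^Y$. If the support of $u$ does
not span, it lies in a hyperplane $F$. Then $R_Fu=0$, and both sides of
(\ref{eq-def}) are zero for $\R=\R(\Lambda)$.

Assume that the support spans. Each basis of $N(u)$ is a copy of a basis of
$N$, and so it inherits a matching. This field is linked. Indeed, a near-basis
of $N(u)$ either is a copy of a near-basis of $N$, or has as its circuit two
copies of one element, in which case its two matchings are adjacent.

Apply Proposition~\ref{pro-ideal} to $N(u)$. The generators of the
corresponding ideal in $Q_1$ have the exponents $R_Fu$, where $F$ runs over the
hyperplanes of $N$ spanned by elements of the support of $u$. For any other
hyperplane $F$, the copies of the pairs in $R_F$ meet all inherited matchings,
by Corollary~\ref{cor-cocircuit}. So the monomial with exponent $R_Fu$ lies in
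this ideal too. Hence $\PF_{\R(\Lambda)}(u)$ is a pure order ideal with
enumerator $h(u;t)$, and $\R(\Lambda)$ is a parking system.

Let $(x,y)\in M_B$, and let $F$ be the closure of $B-y$. Then
$R_Fu=u(y)\one_x$ for all $u$ with support $B$. So Lemma~\ref{lem-box} recovers
$\Lambda$ from the sets $\PF_{\R(\Lambda)}(u)$, and the mapping is injective.

Now let $\R$ be any parking system. By Propositions~\ref{pro-linked}
and~\ref{pro-contain}, $\R$ contains $\R(\Lambda)$ for a linked field $\Lambda$.
Thus $\PF_\R(u)\subseteq\PF_{\R(\Lambda)}(u)$. Both sets have $h(u;1)$ members,
and so they are equal.
\proofend

\begin{cor}\label{cor-stanley}
If $N$ has a linked matching field, then Stanley's conjecture holds for $N^*$
and for all its series extensions.
\end{cor}

For the transversal example in Section~\ref{s2}, this is the theorem of
Oh \cite{oh1}.

\section{B-parking functions and binary matroids}\label{s5}

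\subsection{When B-parking functions form a parking system}

Let $H\subseteq X\times Y$ be a bipartite graph. A matching of $H$ is
{\it uniquely restricted} if no other matching of $H$ saturates the same
vertices. As in \cite{dong}, let $\UMX(H)$ be the set of uniquely restricted
matchings which saturate $X$. By \cite{gol}, a matching saturating $X$ is in
$\UMX(H)$ if and only if its pairs have a {\it triangular order}, that is, an
order $(x_1,y_1),\dots,(x_n,y_n)$ in which $y_i$ is not adjacent to $x_j$ for
$j>i$.

For a non-empty $S\subseteq X$, let
$$
R^S=\{(x,y):\ x\mbox{ is the only neighbor of }y\mbox{ in }S\},
$$
and let $\R(H)$ be the set of these rules. Then $\PF_{\R(H)}(u)$ is Dong's set
$\BPX(H(u))$ of non-negative B-parking functions, where $H(u)$ has $u(y)$
copies of each vertex $y$. We say that $H$ {\it presents $N$ uniquely} if the
bases of $N$ are exactly the subsets of $Y$ saturated by the members of
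$\UMX(H)$.

\begin{lem}\label{lem-block}
A set $R\subseteq X\times Y$ meets every member of $\UMX(H)$ if and only if it
contains some $R^S$.
\end{lem}

\proof In a triangular order, the first pair whose site is in $S$ belongs to
$R^S$. This proves the sufficiency. Suppose that $R$ contains no $R^S$. Starting
with $S=X$, repeatedly choose $(x,y)\in R^S-R$ and remove $x$ from $S$. The
chosen pairs form a matching in triangular order which avoids $R$.
\proofend

\begin{pro}\label{pro-B}
If $H$ presents $N$ uniquely, then $\Lambda=\UMX(H)$ is a linked field of $N$,
and $\R(H)$ is a parking system equivalent to $\R(\Lambda)$.
\end{pro}

\proof We first show, by induction on $|X|$, that for any bipartite graph $H$
the set $\UMX(H)$ is connected under adjacency. If this set is not empty, some
$y\in Y$ has a unique neighbor $x$. In any member of $\UMX(H)$, we may replace
the pair at $x$ by $(x,y)$, because $y$ lies on no cycle. The members which
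contain $(x,y)$ correspond to those of ${\cal UM}_{X-x}(H-x-y)$, and these are
connected by induction. Applying this fact to the subgraph on $X\cup U$, for
each near-basis $U$, shows that $\Lambda$ is linked.

By Lemma~\ref{lem-block}, the monomials $z^{R^S}$ generate $J$. So do the
monomials $z^{R_F}$. Substituting $t_x^{u(y)}$ for $z_{xy}$ in both generating
sets gives $\PF_{\R(H)}(u)=\PF_{\R(\Lambda)}(u)$.
\proofend

\subsection{Binary matroids have no other parking systems}

In this subsection, $N$ is binary and $\Lambda$ is a linked field of $N$. Let
$H_\Lambda$ be the union of all matchings $M_B$. The neighborhood of a site $x$
in this bipartite graph is the cocircuit $D_x$.

\begin{lem}\label{lem-two}
$|C\cap D_x|\le2$ holds for every circuit $C$ and every site $x$.
\end{lem}

\proof Suppose that $|C\cap D_x|\ge3$. Let $F=Y-D_x$, and extend $C\cap F$ to a
basis $A$ of $F$. Choose a near-basis $U$ with $C\subseteq U\subseteq A\cup C$.
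In every basis inside $U$, the partner of $x$ lies in $U\cap D_x\subseteq C$.
So $x$ names an edge $pp'$ of $T_U$, and $p,p'\in D_x$.

The circuit in $A+p+p'$ has only two elements in $D_x$. So it differs from $C$,
and it contains an element $a\in A-U$. Then $A-a+p+p'$ is a basis.

Restrict $\Lambda$ to $Y'=(A-a)\cup D_x$, and let $D'_x$ be the set of partners
of $x$ in the restricted field. As $U\subseteq Y'$, we have
$\{p,p'\}\subseteq D'_x\subseteq D_x$. By Corollary~\ref{cor-cocircuit},
$Y'-D'_x$ is a hyperplane of $N|Y'$. It contains the set $A-a$ of rank $n-2$,
and hence it also contains some $r\in D_x$.

Consider the rank two matroid $N/(A-a)$. None of $a,p,p',r$ is a loop in it. The
element $a$ is not parallel to $p$, $p'$ or $r$, as these lie outside $F$. The
elements $p$ and $p'$ form a basis. Neither is parallel to $r$, as both lie
outside the hyperplane $Y'-D'_x$. Thus $N$ has a $U_{2,4}$-minor, which is
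impossible.
\proofend

\begin{pro}\label{pro-UR}
Every matching $M_B$ is uniquely restricted in $H_\Lambda$.
\end{pro}

\proof Let $\Gamma_B$ be the digraph on $X$ with an arc $x\to x'$ whenever
$x\ne x'$ and $D_x$ contains the partner of $x'$ in $B$. We must show that
$\Gamma_B$ is acyclic. We use induction on $|Y|$. If $Y=B$, then $\Gamma_B$ has
no arcs. Loops may be deleted, so assume that $Y\ne B$ and that $N$ has no
loops.

The components of $N$ are the components of the fundamental graph of $B$, in
which each element of $Y-B$ is joined to the other elements of its fundamental
circuit. Fix $q_0\in Y-B$, and let $Y_0$ be its component. Choose $q\in Y_0-B$
as far as possible from $q_0$ in this graph, and let $N'=N\backslash q$. All
other elements of $Y_0-B$ remain joined to $q_0$ when $q$ is deleted. Hence we
can write $Y_0=Z\cup\Sigma$, a disjoint union, where $Z$ is empty or is a
component of $N'$, and $\Sigma$ consists of $q$ and coloops of $N'$.

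Any two elements of $\Sigma$ form a cocircuit of $N$. So a circuit through $q$
contains $\Sigma$, and a cocircuit with two elements in $\Sigma$ has no further
element.

Let $D'_x\subseteq D_x$ be the set of partners of $x$ in the bases of $N'$. It
is a cocircuit of $N'$, and we say that $x$ {\it belongs} to the component of
$N'$ containing it. Let $X_Z$ be the set of sites which belong to $Z$. For
$\sigma\in\Sigma-q$, let $s(\sigma)$ be the site which belongs to $\{\sigma\}$.

\claim1 If $x$ belongs to a component $K$ of $N'$, then $D_x\cap K=D'_x$.

Suppose that $r\in(D_x\cap K)-D'_x$. Some circuit of $N'$ contains $r$ and an
element of $D'_x$. It meets the cocircuit $D'_x$ at least twice, and so it
meets $D_x$ at least three times. This contradicts Lemma~\ref{lem-two}, and
Claim 1 holds.

\medskip
Suppose now that $\Gamma_B$ has a directed cycle $\gamma$. By Claim 1 and the
inductive hypothesis, its sites do not all belong to one component of $N'$.
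Each $D_x$ lies in one component of $N$. Hence $\gamma$ passes through
$s(\sigma)$ for some $\sigma\in\Sigma-q$.

For each basis $B'$ of $N'$, root the tree $T_{B'+q}$ at $q$. Its vertex set
contains $\Sigma$ and lies in $Y_0$. If a vertex $y\ne q$ has partner $x$ in
$B'$, then $x$ names the edge from $y$ to its parent, so the parent lies in
$D_x$. There are therefore two kinds of elements $\sigma\in\Sigma-q$.
\begin{itemize}
\item[(a)] $D_{s(\sigma)}=\{\sigma,\sigma'\}$ with $\sigma'\in\Sigma$. Then
$\sigma'$ is the parent of $\sigma$. The only arc leaving $s(\sigma)$ goes to
$s(\sigma')$, and there is no such arc if $\sigma'=q$.
\item[(b)] $D_{s(\sigma)}-\sigma\subseteq Z$. Then the parent of $\sigma$ lies
in $Z$, and all arcs leaving $s(\sigma)$ go to $X_Z$.
\end{itemize}
Following parents leads to $q$. So $\gamma$ must pass through $s(\sigma)$ for
an element $\sigma$ of kind (b), and we fix such a $\sigma$. Thus $\gamma$
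enters $X_Z$, and it must also leave $X_Z$.

In $T_{B+q}$, follow the path from $q$ to $\sigma$. It passes through $Z$. Let
$\sigma_0\in\Sigma$ be the last vertex before it first enters $Z$, and let $x^*$
be the name of the next edge. Then $x^*\in X_Z$ and $\sigma_0\in D_{x^*}$, and
all ancestors of $\sigma_0$ lie in $\Sigma$.

\claim2 For every basis $B'$ of $N'$, the partner of $x^*$ in $B'$ lies in
$C(B'+q)$.

By Lemma~\ref{lem-tree}, $x^*$ is the partner of $\sigma_0$ in $B+q-\sigma$. The
set $Y-\{\sigma,\sigma_0\}$ is a hyperplane. So, by Lemma~\ref{lem-label}, $x^*$
is also the partner of $\sigma_0$ in the basis $B'+q-\sigma$. As $\sigma_0$ is a
vertex of $T_{B'+q}$, the site $x^*$ names an edge of this tree. Claim 2
follows.

\claim3 The only site $x\in X_Z$ with $D_x\cap\Sigma\ne\emptyset$ is $x^*$.

Represent $N$ by vectors in $GF(2)^n$. Let $\ell_x$ be the linear form which is
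$1$ on $D_x$ and $0$ on $Y-D_x$. Let $V$ be the span of $Z$, and let $v$ be the
sum of the vectors in $\Sigma$. For every basis $B'$ of $N'$, the vector $v$ is
also the sum of the vectors in $C(B'+q)\cap Z$. In particular $v\in V$. If
$x\in X_Z$, then $D_x$ has at most one element in $\Sigma$. So $\ell_x(v)=1$ if
and only if $D_x$ meets $\Sigma$.

Let $B'$ be any basis of $N'$. By Claim 1 and the inductive hypothesis, the
matrix $(\ell_x(y))$, with $x\in X_Z$ and $y\in B'\cap Z$, can be ordered so
that it is triangular with the pairs of $M_{B'}$ on its diagonal. Hence there
is a unique $v'\in V$ with $\ell_{x^*}(v')=1$ and $\ell_x(v')=0$ for all other
$x\in X_Z$. The inverse matrix also has ones on its diagonal. So, in the basis
$B'\cap Z$ of $V$, the vector $v'$ has coordinate $1$ at the partner of $x^*$.
By Claim 2, the same is true of $v$. Therefore $w=v+v'$ has coordinate $0$ at
the partner of $x^*$, for every $B'$.

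Suppose that $w\ne0$. Adding $w$ as a new element to the connected matroid $N|Z$
gives a connected matroid. So some circuit contains $w$ and an element of
$D'_{x^*}$. Removing $w$ from this circuit leaves an independent set
$A\subseteq Z$ which has sum $w$ and meets $D'_{x^*}$. As $D'_{x^*}$ is a
cocircuit of $N'$, we can extend $A$ to a basis $B'$ of $N'$ using only
elements outside $D'_{x^*}$. The partner of $x^*$ in $B'$ then lies in $A$, so
$w$ has coordinate $1$ there. This is a contradiction. Hence $v=v'$, and
Claim 3 holds.

\medskip
By Claim 3, the cycle $\gamma$ leaves $X_Z$ from $x^*$. The only element of
$D_{x^*}\cap\Sigma$ is $\sigma_0$. So $\sigma_0\ne q$, and $\gamma$ goes on to
$s(\sigma_0)$. But $\sigma_0$ and all its ancestors other than $q$ are of kind
(a). Thus $\gamma$ follows these ancestors until it reaches a site with no
outgoing arc. This contradiction completes the proof.
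\proofend

\begin{theo}\label{binary}
Let $N$ be a binary matroid. Up to equivalence, the parking systems for $N$ are
exactly the systems $\R(H)$ of B-parking functions, where $H$ is a bipartite
graph which presents $N$ uniquely.
\end{theo}

\proof By Theorem~\ref{main} and Proposition~\ref{pro-B}, it suffices to show
that $\Lambda=\UMX(H_\Lambda)$ for every linked field $\Lambda$. One inclusion
is Proposition~\ref{pro-UR}. For the other, let $(x_1,y_1),\dots,(x_n,y_n)$ be a
triangular order of some $M\in\UMX(H_\Lambda)$. The flat $Y-D_{x_j}$ contains
$y_1,\dots,y_{j-1}$ but not $y_j$. So $B=\{y_1,\dots,y_n\}$ is a basis, and
$M=M_B$ because $M$ is uniquely restricted.
\proofend

The assumption that $N$ is binary cannot be dropped. In the rank two example of
Section~\ref{s2} with $m=4$, the matching of $\{y_2,y_3\}$ is not uniquely
restricted in $H_\Lambda$.

A {\it cycle system} of $N^*$, as defined in \cite{cor}, is a family
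$(C_x)_{x\in X}$ of unions of circuits of $N^*$ with the following property. For
each non-empty $S\subseteq X$, the set of elements which lie in exactly one
$C_x$ with $x\in S$ is dependent in $N^*$.

\begin{cor}\label{cor-cycle}
A binary matroid $N$ has a parking system if and only if $N^*$ has a cycle
system. In this case $N$ is regular.
\end{cor}

\proof Given unions of cocircuits $C_x$ of $N$, let $H$ be the bipartite graph
in which $x$ has neighborhood $C_x$. The sets $Y-C_x$ are flats of $N$. So, as
in the last proof, every member of $\UMX(H)$ saturates a basis. A set is
dependent in $N^*$ if and only if it meets every basis of $N$. Applying
Lemma~\ref{lem-block} to $X\times(Y-B)$ for each basis $B$, we see that $(C_x)$
is a cycle system if and only if every basis is saturated by a member of
$\UMX(H)$, that is, if and only if $H$ presents $N$ uniquely.

So a cycle system gives a parking system by Proposition~\ref{pro-B}.
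Conversely, a parking system gives a linked field, and then the cocircuits $D_x$
form a cycle system. The last statement follows from the theorem of Dochtermann,
Huang, Mawhinney, Oh and Xu \cite{doc} that every matroid with a cycle system
is regular.
\proofend

\section{Parking systems of graphs}\label{s6}

We first observe that the classical parking functions are forced by their
enumeration.

\begin{cor}
Every parking system for the cycle matroid of $K_{n+1}$ is equivalent, after
renaming the sites, to the system of G-parking functions with respect to some
root.
\end{cor}

\proof A bond with at least two vertices on each side contains a $4$-cycle. By
Lemma~\ref{lem-two}, each $D_x$ is therefore the set of edges at one vertex.
These $n$ vertices are distinct, since the matchings $M_B$ are uniquely
restricted. So $H_\Lambda$ is the incidence graph between the edges and all
vertices but one, and $\R(H_\Lambda)$ consists of the rules for G-parking
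functions.
\proofend

Stanley's conjecture for graphic matroids concerns $T_G(x,1)$ instead of
$T_G(1,y)$. Let $G$ be a connected graph with at least one cycle. A {\it dual
parking system} of $G$ is a parking system for its bond matroid. Here $u(y)$ is
the length of the path which replaces the edge $y$, and $u(y)=0$ means that $y$
is contracted. A planar graph has such a system, given by the G-parking
functions of its plane dual.

\begin{theo}\label{graphs}
\begin{enumerate}
\item Let $G$ be a $4$-connected simple graph with an edge that lies in no
triangle. Then $G$ has a dual parking system if and only if $G$ is planar.
\item A graph has no $K_{3,3}$-minor if and only if each of its connected
subgraphs containing a cycle has a dual parking system.
\end{enumerate}
\end{theo}

\proof In a dual parking system, each $D_x$ is a cycle of $G$, and every edge
which is not a bridge lies in some $D_x$. Let $a,b,c,d$ be four vertices in this
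order on $D_x$. Suppose that $G$ has disjoint paths from $a$ to $c$ and from $b$
to $d$. Their vertex sets extend to a partition of $V(G)$ into two connected
parts. The bond between these parts contains at least four edges of $D_x$,
contrary to Lemma~\ref{lem-two}. So there are no such paths.

(i) Suppose that $G$ is not planar. By a theorem of Jung \cite{jun}, in a
$4$-connected non-planar graph any two disjoint pairs of vertices are joined by
disjoint paths. If a dual parking system existed, every $D_x$ would therefore be
a triangle, contrary to the assumption on $G$.

(ii) Graphs with no $K_{3,3}$-minor have cycle systems \cite{cor}, so
Corollary~\ref{cor-cycle} gives the necessity. A graph with a $K_{3,3}$-minor
contains a subdivision of $K_{3,3}$. A linked field for the bond matroid of this
subdivision restricts to one for the bond matroid of $K_{3,3}$. But every cycle
of $K_{3,3}$ has two paths as above. For a $4$-cycle they pass through the two
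remaining vertices, and for a $6$-cycle they are two chords. So the subdivision
has no dual parking system.
\proofend

Thus a proof of Stanley's conjecture for all graphs has to treat different
subdivisions of the same graph by different rules. For matroids which are not
binary, the following question remains.

\begin{prob}
Determine which duals of transversal matroids have a linked matching field.
\end{prob}

By Corollary~\ref{cor-stanley}, each such matroid gives a case of Stanley's
conjecture for transversal matroids.

\end{document}
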